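\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}

\title{A Short Proof of the Hardness of\\ Bichromatic Closest Pair with Jaccard Similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ red sets, $n$ blue sets and thresholds $j_1>j_2$, we want to tell whether some red--blue pair has Jaccard similarity at least $j_1$, or all such pairs have similarity below $j_2$. Pagh, Stausholm and Thorup (ESA 2019) proved the following under the Orthogonal Vectors Conjecture: for every $\delta>0$ there is an $\varepsilon>0$ such that this takes time $\Omega(n^{2-\delta})$ whenever $j_2<j_1<1-\delta$ and $j_1\le j_2^{1-\varepsilon}$.

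We give a short proof that starts from Orthogonal Vectors itself. The original proof adds common elements to the sets and then repeatedly squares and subsamples them. We replace all of this by one step: draw random subsets of the universe, and record which of them each input set contains. The analysis is one exact formula and one use of Hoeffding's inequality. It also reduces the size of the universe from $\ln(n)/j_2^{O(\log 1/j_1)}$ to $O(\log(n)/j_1^{1+\delta})$.
\end{abstract}

\section{Introduction}

When two libraries merge their catalogues, someone has to find the books listed in both. Two records of the same book seldom agree letter for letter, so one turns each record into the set of its words and looks for two sets, one from each catalogue, with a large overlap. Comparing all pairs takes quadratic time. Hashing does better if true matches are much more similar than other pairs. What if they are only slightly more similar?

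This batched form of set similarity search is called \emph{Bichromatic Closest Pair}. The input consists of a collection $\mathcal A$ of $n$ \emph{red} sets and a collection $\mathcal B$ of $n$ \emph{blue} sets. Overlap is measured by the Jaccard similarity
\[
J(\ba,\bb)=\frac{|\ba\cap\bb|}{|\ba\cup\bb|},
\]
and the task is to separate inputs that have a pair with $J(\ba,\bb)\ge j_1$ from inputs where all pairs have $J(\ba,\bb)<j_2$. Locality sensitive hashing \cite{IM98} with MinHash \cite{Bro97} does this in time $\tilde O(n^{2-\delta})$ if $j_1\ge j_2^{1-\delta}$. Pagh, Stausholm and Thorup \cite{PST19} showed that a polynomial gap between the thresholds is necessary for such a saving, under the following conjecture.

\begin{conjecture}[Orthogonal Vectors Conjecture, OVC]
For every $\delta>0$ there is a constant $c(\delta)$ such that no algorithm running in time $O(n^{2-\delta})$ can decide, given two collections $X,Y$ of $n$ vectors in $\{0,1\}^d$ with $d=\lceil c(\delta)\log n\rceil$, whether $x\cdot y=0$ for some $x\in X$ and $y\in Y$.
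\end{conjecture}

We give a simpler proof of their theorem, in a slightly stronger form.

\begin{theorem}\label{thm:main}
Assume OVC. For every $\delta>0$ there is an $\varepsilon>0$ with the following property. If $j_2<j_1<1-\delta$ and $j_1\le j_2^{1-\varepsilon}$, then Bichromatic Closest Pair with Jaccard similarity and thresholds $j_1,j_2$ requires time $\Omega(n^{2-\delta})$, even when the universe has at most $O(\log(n)/j_1^{1+\delta})$ elements.
\end{theorem}

Here, as in \cite{PST19}, hidden constants depend on $\delta$ but not on the thresholds. The statement in \cite{PST19} allows a universe of size $\ln(n)/j_2^{O(\log 1/j_1)}$, and it follows from Theorem~\ref{thm:main}. Indeed, $1/j_2>1/j_1>e^{\delta}$, so for any constant $K\ge1$ we have $K/j_1^{1+\delta}\le 1/j_2^{\,2+(\ln K)/\delta}$. The last exponent is $O(\log 1/j_1)$ because $\ln(1/j_1)>\delta$.

\subsection{Techniques and Related Work}

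The proof in \cite{PST19} takes Rubinstein's hard instances for Hamming distance \cite{Rub18}, together with properties read off from his construction, and translates them to Jaccard similarity. It then raises the similarities by adding common elements, lowers them by repeated squaring with a round of sampling after each squaring, and adjusts them by adding elements to the red sets. Most of the work goes into following two thresholds and the accumulated sampling error through these stages.

Our proof has two steps. The first turns Orthogonal Vectors into a gap version of set containment. This step is Rubinstein's protocol \cite[Theorem~3.1]{Rub18}, which builds on Aaronson and Wigderson \cite{AW09}, written in terms of sets as in the work of Abboud, Rubinstein and Williams \cite{ARW17}. We claim no novelty for it, but we prove it in full. It uses the only deep result we cite, the existence of good codes with a multiplication property. The proof in \cite{PST19} depends on the same codes through \cite{Rub18}.

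The second step is the simplification. Squaring can only raise a density to the powers $2,4,8,\dots$, which is why it needs preparation beforehand and correction afterwards. The probability that a set contains a random subset of the universe has a continuous parameter instead, so we can set it to the desired value at once. Because the instances are about containment, the Jaccard similarity of the new sets is then governed by this one probability.

The tools in the second step have precedents. Random subsets of coordinates serve as tests for Hamming distance in \cite{KOR00}. Chierichetti and Kumar \cite{CK15} transform similarities by concatenating a random number of hash values, and our step can be seen as such a randomized version of the squaring in \cite{PST19} and the tensoring in \cite{Val15}. We keep from \cite{PST19} the idea of adding elements to the red sets only. Padding one side to a fixed size also appears in \cite{SL15}.

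\paragraph*{Other related work.}
Chen and Williams \cite{CW19} show that OVC rules out additive approximation of the largest Jaccard similarity in truly subquadratic time. Abboud and Ron-Zewi \cite{AR24} improve the quantitative loss in reductions of Rubinstein's type. Algorithms that beat MinHash appear in \cite{CP17,AK20}. OVC was originally supported by the Strong Exponential Time Hypothesis \cite{Wil05}. Refutations of that hypothesis were announced in October 2026, but they are not known to refute OVC; see the account in \cite{Chu26}. We assume only OVC.

\section{Preliminaries}

\subsection{Notation}

We write $[N]=\{1,\dots,N\}$, and $\log$ has base 2. The notation $\tilde O$ hides factors polylogarithmic in $n$. Collections are lists and may repeat a set, and a \emph{pair} always consists of a red set $\ba$ and a blue set $\bb$. Algorithms run on a word RAM with $O(\log n)$-bit words and may be randomized with bounded error. This applies to OVC as well, as it must for the randomized reduction in \cite{PST19}. A problem \emph{requires time $\Omega(n^{2-\delta})$} if no algorithm solves it in time $O(n^{2-\delta})$.

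\subsection{Bichromatic Closest Pair}

We prove hardness of the decision problem from the introduction. This implies hardness of finding a pair with similarity at least $j_2$ when some pair has similarity at least $j_1$. Sets are given as characteristic vectors or as lists of elements. The thresholds may be constants or efficiently computable functions of $n$.

\subsection{Useful instances of set containment}

\begin{definition}
A \emph{$\gamma$-gap instance} consists of red and blue subsets of a universe $U$, where all blue sets have the same size $s<|U|$. It must be one of the following:
\begin{itemize}
\item a \emph{yes-instance}, in which $\bb\subseteq\ba$ for some pair;
\item a \emph{no-instance}, in which $|\bb\setminus\ba|\ge\gamma|U|$ for every pair.
\end{itemize}
\end{definition}

To build such instances we use the algebraic geometry codes of Garcia and Stichtenoth \cite{GS96}, made efficient by Shum et al.\ \cite{SAKSD01}. The form below is taken from \cite[Section~2.2]{AR24}; see also \cite[Theorem~2.4]{Rub18}.

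\begin{theorem}[Multiplication codes]\label{thm:codes}
Fix a sufficiently large prime $\ell$, and let $\F$ be the field with $\ell^2$ elements. For every $k$ there are $N\le10k$ and linear codes $C,C'\subseteq\F^N$, with generator matrices computable in time polynomial in $k$, such that:
\begin{enumerate}
\item every vector in $\F^k$ is the prefix of exactly one word of $C$;
\item the coordinatewise product of any two words of $C$ lies in $C'$;
\item distinct words of $C'$ differ in at least $N/10$ positions.
\end{enumerate}
\end{theorem}

\begin{lemma}[after Rubinstein \cite{Rub18}]\label{lem:gap}
For all $c,\eta>0$ there is a $\gamma\in(0,1)$ such that the following holds for large $n$. Given collections $X,Y$ of $n$ vectors in $\{0,1\}^d$, where $d=\lceil c\log n\rceil$, one can construct in time $\tilde O(n^{1+\eta})$ a $\gamma$-gap instance with $\lceil n^{1+\eta}\rceil$ sets of each colour and $|U|=O(\log n)$. It is a yes-instance if and only if $x\cdot y=0$ for some $x\in X$, $y\in Y$.
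\end{lemma}

\begin{proof}
Fix a prime $\ell$ so large that Theorem~\ref{thm:codes} applies and $20c\log(\ell)/(\ell-1)<\eta$. Put $T=\ell-1$ and take the codes for $k=\lceil d/T\rceil$. Then $|C'|\le\ell^{20k}\le n^\eta$ for large $n$. Let $Z$ be the set of words in $C'$ whose first $k$ entries are zero.

Pad each input vector $x$ with zeros and write it as a $T\times k$ matrix. Extend every row to a word of $C$, and let $\hat x_1,\dots,\hat x_N\in\F^T$ be the columns of the resulting matrix. For $x\in X$ and $y\in Y$, the word
\[
w(x,y)=(\hat x_1\cdot\hat y_1,\ \dots,\ \hat x_N\cdot\hat y_N)
\]
is a sum of $T$ coordinatewise products of words of $C$, so it lies in $C'$. For $i\le k$, its $i$th entry is the number of ones that $x$ and $y$ share in column $i$, taken modulo $\ell$. That number is at most $T<\ell$. Hence $x\cdot y=0$ if and only if $w(x,y)\in Z$.

Let $U=[N]\times\F^T$. For $x\in X$, $w\in Z$ and $y\in Y$, define the red and blue sets
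\[
\ba_{x,w}=\{(i,u)\in U:\ \hat x_i\cdot u=w_i\},
\qquad
\bb_y=\{(i,\hat y_i):\ i\in[N]\}.
\]
Every blue set has size $N$, and $|\bb_y\setminus\ba_{x,w}|$ is the number of positions in which $w(x,y)$ and $w$ differ. If $x\cdot y=0$, the choice $w=w(x,y)$ gives $\bb_y\subseteq\ba_{x,w}$. Otherwise $w(x,y)$ differs from every $w\in Z$ in at least $N/10=\gamma|U|$ positions, where $\gamma=1/(10|\F|^T)$.

There are at most $n^{1+\eta}$ sets of each colour, and we repeat sets to reach the stated number. Each set takes time polynomial in $\log n$ to compute.
\end{proof}

\section{Overview of the reduction}

We pass from a gap instance to the given thresholds by two operations, each applied once.

\begin{itemize}
\item \textbf{Testing random subsets.} Draw random subsets $S_1,\dots,S_M$ of $U$, and replace every set $\bv$ by
\[
\varphi(\bv)=\{t\in[M]:\ S_t\subseteq\bv\}.
\]
For every outcome, $\varphi(\ba)\cap\varphi(\bb)=\varphi(\ba\cap\bb)$. In particular, containment is preserved.
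\item \textbf{Padding.} Fill every red set up to the same size $L$, using elements that belong to no blue set. The union of a pair then has size at least $L$, and exactly $L$ if the blue set is contained in the red one.
\end{itemize}

The first operation determines the ratio between the two thresholds, and the second determines their scale.

\section{The random-subset reduction -- details}

\subsection{A single random subset}

\begin{lemma}\label{lem:test}
Consider a $\gamma$-gap instance and any $p\in(0,1)$. Form $S\subseteq U$ by omitting each element independently with probability $p^{1/(|U|-s)}$. Then $\Pr[S\subseteq\ba\cap\bb]$ equals $p$ if $\bb\subseteq\ba$, and is at most $p^{1+\gamma}$ if $|\bb\setminus\ba|\ge\gamma|U|$.
\end{lemma}

\begin{proof}
The event says that all $|U|-s+|\bb\setminus\ba|$ elements outside $\ba\cap\bb$ are omitted. Thus
\[
\Pr[S\subseteq\ba\cap\bb]=p^{\,1+|\bb\setminus\ba|/(|U|-s)}.\qedhere
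\]
\end{proof}

\subsection{Sampling and padding}

\begin{lemma}\label{lem:jaccard}
Let $\delta,\gamma\in(0,1)$, $\eta=\delta/16$ and $\varepsilon=\eta\gamma/3$. For any $j\in(0,1-\delta)$, a $\gamma$-gap instance with $n\ge2$ sets of each colour can be mapped, in randomized time $\tilde O(n|U|/j^{1+\delta/4})$, to $n$ red and $n$ blue sets in a universe of size $O(\log(n)/j^{1+\delta/4})$. With probability at least $1-2/n^2$,
\begin{itemize}
\item a yes-instance yields some pair with Jaccard similarity at least $j$;
\item a no-instance yields only pairs with Jaccard similarity below $j^{1+2\varepsilon}$.
\end{itemize}
The hidden constants depend only on $\delta$ and $\gamma$.
\end{lemma}

\begin{proof}
Set
\[
p=j^\eta,\qquad \tau=\varepsilon\delta p^2/4,\qquad M=\lceil 2\ln(n)/\tau^2\rceil .
\]
Here $\tau$ is the sampling error we allow. We have $p^\gamma=j^{3\varepsilon}$ and $j^{2\varepsilon}\ge p$, and Bernoulli's inequality gives $j^\varepsilon\le(1-\delta)^\varepsilon\le1-\varepsilon\delta$. Therefore
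\begin{equation}\label{eq:slack}
pj^{2\varepsilon}-p^{1+\gamma}=pj^{2\varepsilon}(1-j^\varepsilon)\ge4\tau .
\end{equation}
Since $M\tau\ge1$, we can choose an integer $L$ with
\begin{equation}\label{eq:L}
p-2\tau\ \le\ jL/M\ \le\ p-\tau .
\end{equation}
By \eqref{eq:slack}, $p-2\tau\ge p^{1+\gamma}\ge j$, so $M\le L\le M/j$.

Draw $S_1,\dots,S_M$ independently as in Lemma~\ref{lem:test}, and map the red and blue sets to
\[
\ba'=\varphi(\ba)\cup\{M+1,\dots,M+L-|\varphi(\ba)|\},\qquad \bb'=\varphi(\bb).
\]
The new universe has size $M+L\le2M/j$. As $M=O(\log(n)/j^{\delta/4})$, the bounds on size and time follow. By construction $|\ba'|=L$ and $\ba'\cap\bb'=\varphi(\ba\cap\bb)$. Hence
\begin{equation}\label{eq:J}
J(\ba',\bb')\le\frac{|\varphi(\ba\cap\bb)|}{L},\qquad\text{with equality if }\bb\subseteq\ba .
\end{equation}

For a fixed pair, $|\varphi(\ba\cap\bb)|/M$ is the average of $M$ independent indicators with mean $\Pr[S\subseteq\ba\cap\bb]$. By Hoeffding's inequality, it is within $\tau$ of this mean except with probability $2e^{-2M\tau^2}\le2/n^4$. So with probability at least $1-2/n^2$ this holds for all pairs, which we now assume.

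If $\bb\subseteq\ba$, then Lemma~\ref{lem:test}, \eqref{eq:J} and \eqref{eq:L} give $J(\ba',\bb')\ge M(p-\tau)/L\ge j$. In a no-instance, the same three facts and \eqref{eq:slack} show that every pair satisfies
\[
J(\ba',\bb')\ \le\ \frac{M(p^{1+\gamma}+\tau)}{L}\ \le\ j\cdot\frac{pj^{2\varepsilon}-3\tau}{p-2\tau}\ <\ j^{1+2\varepsilon}.\qedhere
\]
\end{proof}

\section{Main Result}

\subsection{Intuition}

Theorem~\ref{thm:main} follows by composing Lemmas~\ref{lem:gap} and~\ref{lem:jaccard}. The gap $\gamma$ is fixed before the thresholds are considered, so $\varepsilon$ depends on $\delta$ alone. For constant thresholds nothing more is needed. If $j_1$ decreases almost as fast as $1/n$, the output of the reduction becomes too long to write down, but in that range just reading the input is already too slow.

\subsection{A supporting lemma}

\begin{lemma}\label{lem:tiny}
Let $\delta\in(0,1)$ and $0<j_2<j_1\le n^{\delta/2-1}$. Every algorithm for Bichromatic Closest Pair with thresholds $j_1,j_2$ takes time $\Omega(n^{2-\delta/2}/\log n)$ on some instance with a universe of size at most $2/j_1$.
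\end{lemma}

\begin{proof}
Let $k=\lfloor n^{1-\delta/2}\rfloor\le1/j_1$. The blue sets are $\{2\},\{4\},\dots,\{2k\}$, with repetitions. Every red set contains exactly one of $2i-1$ and $2i$ for each $i\in[k]$. Some pair has similarity $1/k\ge j_1$ if any red set contains an even element, and otherwise all similarities are $0$. So the answer is the OR of $nk$ freely chosen bits. Computing it with bounded error takes $\Omega(nk)$ bit queries, and a word of the input depends on only $O(\log n)$ of the bits.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We may assume $\delta<1$. Let $\eta=\delta/16$, take $c=c(\delta/8)$ from OVC, take $\gamma$ from Lemma~\ref{lem:gap}, and put $\varepsilon=\eta\gamma/3$. Choose the constant in the universe bound large enough to cover Lemmas~\ref{lem:jaccard} and~\ref{lem:tiny}. Suppose that for some thresholds as in the theorem there is an algorithm running in time $O(n^{2-\delta})$. By Lemma~\ref{lem:tiny}, $j_1>n^{\delta/2-1}$ for all large $n$. Also, since $\varepsilon\le1/2$,
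\[
j_2\ \ge\ j_1^{1/(1-\varepsilon)}\ \ge\ j_1^{1+2\varepsilon}.
\]

Given an Orthogonal Vectors instance with $m$ vectors per side in dimension $\lceil c\log m\rceil$, apply Lemma~\ref{lem:gap} to obtain $n=\lceil m^{1+\eta}\rceil$ sets of each colour. Then apply Lemma~\ref{lem:jaccard} with $j=j_1$. (Rounding the coin biases to $O(\log n)$ bits changes the output distribution by $o(1)$ in total variation.) With probability $1-o(1)$, some pair has similarity at least $j_1$ if there are orthogonal vectors, and all pairs have similarity below $j_2$ if there are none. The supposed algorithm therefore decides Orthogonal Vectors with bounded error.

As $1/j_1^{1+\delta/4}\le n^{(1-\delta/2)(1+\delta/4)}\le n^{1-\delta/4}$, the total time is
\[
\tilde O(n^{2-\delta/4})=\tilde O\bigl(m^{(1+\delta/16)(2-\delta/4)}\bigr)=O(m^{2-\delta/8}).
\]
This contradicts the choice of $c$.
\end{proof}

\section{Final Comments}

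The proof applies unchanged to Braun-Blanquet similarity $|\ba\cap\bb|/\max\{|\ba|,|\bb|\}$, for which a similar result is noted in \cite{PST19}. Since $|\bb'|\le M\le L=|\ba'|$, this similarity is exactly the fraction in \eqref{eq:J}.

The dependence of the universe size on the thresholds cannot be improved much. With at most $1/j_2$ elements, any two intersecting sets have similarity at least $j_2$. It then suffices to check, in linear time, whether some element occurs in both a red and a blue set.

Like the original proof, ours gives only a small $\varepsilon$, and it does not address whether the known algorithms are near-optimal for larger gaps. It would also be interesting to remove algebraic geometry from Lemma~\ref{lem:gap}. Li \cite{Li26} recently gave an elementary construction of good multiplication codes in characteristic two, whereas the lemma uses a large characteristic.

\end{document}
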